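\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\ha}{\widehat a}
\newcommand{\hb}{\widehat b}
\newcommand{\he}{\widehat e}
\newcommand{\ph}{\varphi}
\newcommand{\Fs}{F^{\alpha q}_p}
\newcommand{\fs}{f^{\alpha q}_p}
\newcommand{\Bs}{B^{\alpha q}_p}
\newcommand{\bs}{b^{\alpha q}_p}

\begin{document}

\title[Needlet decomposition of Hermite spaces]
{A short proof of the needlet decomposition of
Hermite-Triebel-Lizorkin and Hermite-Besov spaces}
\author{Claude}
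\date{Autonomous unpublished manuscript}

\subjclass{42B35, 42C15}
\keywords{Hermite functions, needlets, cubature,
Triebel-Lizorkin spaces, Besov spaces}

\begin{abstract}
A short proof is given of the theorem of Petrushev and Xu that needlet
coefficients characterize the Triebel-Lizorkin and Besov spaces of Hermite
expansions on $\R^d$, for the full range of indices.
The bounds for the analysis and synthesis operators both come from one pointwise
estimate, obtained by applying the cubature formula to polynomial multiples
of a kernel. No asymptotics for Hermite functions or Christoffel functions
and no estimates for derivatives of kernels are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim in this note is to give a short, self-contained proof of the Hermite
analogue, due to Petrushev and Xu \cite{PX}, of the $\ph$-transform theorems of
Frazier and Jawerth \cite{FJ1,FJ2}.

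Write $\cH_\nu(x,y)$ for the kernel of the projection onto the Hermite functions
of total degree $\nu$ on $\R^d$. A smooth window $\ha$ supported in $[1/4,4]$
gives the kernels $\Phi_0=\cH_0$ and
$\Phi_j=\sum_\nu\ha(4^{1-j}\nu)\cH_\nu$, $j\ge1$.
The spaces $\Fs$ and $\Bs$ are obtained by measuring the sequence
$\{2^{\alpha j}\Phi_j*f\}$ in $L^p(\ell^q)$ and in $\ell^q(L^p)$.
The needlets are the functions $\ph_\xi=\lambda_\xi^{1/2}\Phi_j(\cdot,\xi)$,
where $\xi$ and $\lambda_\xi$ are the nodes and weights of a Gauss-Hermite
cubature formula, and each node lies in a box $R_\xi$ called its tile.
The main result of \cite{PX} (Theorems 4.5 and 5.3; we use the numbering of the
arXiv version) says that the norms of $f$ in $\Fs$ and $\Bs$ are equivalent to
sequence norms of $\{\langle f,\ph_\xi\rangle\}$, that synthesis is bounded and
inverts analysis, and that the spaces do not depend on the window.
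These are Theorems~\ref{thm:F} and \ref{thm:B} below.

The difficulty peculiar to this setting is that the kernels live at scale
$2^{-j}$, while the outer tiles and weights are much larger than this scale
suggests. The proof in \cite{PX} has three main parts.
Kernels and their derivatives are estimated through commutation identities and
pointwise bounds for Hermite functions \cite[\S2.1, \S6.1]{PX}.
Weights and tiles are compared through asymptotics for Christoffel functions
and zeros that are uniform up to the largest zero \cite[\S2.3]{PX}.
Finally, suprema over tiles are compared with infima over the tiles of a finer
level, with separate arguments for inner and outer tiles \cite[\S6.2]{PX}.
Bui, Li and Ly \cite{BLL} extended the theorem to weighted spaces.
Ly and Naibo \cite{LN} extended it to molecules, building on the
tile and weight estimates of \cite{PX}.
For earlier work on these spaces see \cite{Dz,Ep1,Ep2}.
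The general heat kernel theories \cite{KP,BBD} use cells of one
diameter at each level, so the outer tiles do not arise there.

We replace these three parts with the single inequality
\begin{equation}\label{intro-key}
\lambda_\xi^{1/2}|\Lambda_j(\xi,y)|
\le c_k|R_\xi|^{1/2}\frac{2^{jd}}{(1+4^j|x-y|^2)^k}
\qquad\text{for \emph{every} }x\in R_\xi,
\end{equation}
valid for smoothly truncated kernels $\Lambda_j$ (Theorem~\ref{thm:key}).
Integration in $y$ bounds the analysis operator, and integration in $x$ bounds
the synthesis operator.
To prove \eqref{intro-key} we do not estimate $\lambda_\xi$ separately.
The cubature formula is positive and exact, so
$\lambda_\xi^{1/2}|g(\xi)|\le\|g\|_2$ for all $g$ of low enough degree.
It has degrees to spare, so $g$ may be the kernel times a polynomial.
One polynomial factor gives the decay in $|\xi-y|$, and a second gives
exponential smallness at the outer nodes.
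After that, crude bounds on the tiles suffice.

This derivation of \eqref{intro-key} is, to our knowledge, the new point.
The other ideas have known sources.
The overall scheme is that of \cite{FJ2,PX}, and the observation that smallness at the
outer nodes makes up for the size of their tiles is from \cite{PX}.
Keeping one term of a positive quadrature sum is a classical way to bound its
weights, and our use of a high power of a coordinate is a simple form of the
restricted range inequalities of weighted approximation \cite{LL}.
Lemma~\ref{lem:kernel} uses the complex time method found in \cite{DOS}.
Lemma~\ref{lem:max} is Peetre's maximal inequality \cite{Pe}, proved by the
absorption argument of Str\"omberg and Torchinsky \cite{ST};
see \cite[\S2]{Bui} for a recent use of that argument with frames.
Besides the basic identities for Hermite functions, we quote only textbook results:
Mehler's formula, Gaussian quadrature, Sturm's comparison theorem, the
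Hermite description of $\cS$ and $\cS'$, and the maximal inequalities of
Hardy-Littlewood and Fefferman-Stein.
The finer kernel estimates of \cite{PX} are neither used nor reproved.

Section~\ref{sec:prelim} collects these facts and states three lemmas.
In \S\ref{sec:needlets} we recall the needlets and prove \eqref{intro-key}.
The Triebel-Lizorkin spaces are treated in \S\ref{sec:F} and the Besov spaces in
\S\ref{sec:B}. The three lemmas are proved in \S\ref{sec:proofs}.

As for notation, $\|\cdot\|_p$ is the $L^p(\R^d)$ quasi-norm,
$|E|$ and $\ONE_E$ are the measure and the indicator of a set $E$, and
$|x|_\infty=\max_i|x_i|$.
The letter $c$ denotes positive constants that may depend on $d$ and on the fixed
parameters, cutoffs and windows, but not on the level, the node, the points,
or the function or sequence being estimated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Localized kernels}

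The identities in this subsection can be found in \cite[\S1.1]{Th}.
Let $h_m$ be the $L^2(\R)$-normalized Hermite function of degree $m$. It solves
\begin{equation}\label{ode}
h_m''+(2m+1-t^2)h_m=0.
\end{equation}
The products $h_\beta(x)=h_{\beta_1}(x_1)\cdots h_{\beta_d}(x_d)$ form a real
orthonormal basis of $L^2(\R^d)$. Put
\[
\cH_\nu(x,y):=\sum_{|\beta|=\nu}h_\beta(x)h_\beta(y),
\qquad V_M:=\operatorname{span}\{h_\beta:|\beta|\le M\}.
\]
Thus $V_M$ consists of the polynomials of degree at most $M$ times $e^{-|x|^2/2}$.
The recurrence
$x_ih_\beta=\sqrt{(\beta_i+1)/2}\,h_{\beta+e_i}+\sqrt{\beta_i/2}\,h_{\beta-e_i}$
writes multiplication by $x_i$ on $V_M$ as the sum of two weighted shifts, each of
norm at most $\sqrt{(M+1)/2}$. Hence
\begin{equation}\label{shift}
x_ig\in V_{M+1}\quad\text{and}\quad\|x_ig\|_2\le\sqrt{2(M+1)}\,\|g\|_2
\qquad\text{for }g\in V_M.
\end{equation}
Mehler's formula states that for complex $r$ with $|r|<1$,
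\begin{equation}\label{mehler}
\sum_{\nu=0}^\infty r^\nu\cH_\nu(x,y)
=\frac{1}{(\pi(1-r^2))^{d/2}}
\exp\Big(-\frac{1+r}{1-r}\,\frac{|x-y|^2}{4}-\frac{1-r}{1+r}\,\frac{|x+y|^2}{4}\Big).
\end{equation}

By a \emph{cutoff} we mean a complex-valued $a\in C_c^\infty(\R)$ that vanishes on
$[5/4,\infty)$. For a cutoff $a$ and integers $j\ge0$, $k\ge1$, we set
\[
\Lambda_j:=\sum_{\nu=0}^\infty a(4^{-j}\nu)\cH_\nu,\qquad
\rho_j(x):=(1+4^j|x|^2)^k,\qquad
w_j(x,y):=\frac{2^{jd}}{\rho_j(x-y)}.
\]
Note that $\rho_j$ is a polynomial of degree $2k$ and that
\begin{equation}\label{submult}
\rho_j(x-y)\le2^k\rho_j(x-z)\rho_j(z-y).
\end{equation}
Following \cite{PX}, we write $K*f(x):=\int K(x,y)f(y)\,dy$ for a kernel $K$.

\begin{lem}\label{lem:kernel}
For every cutoff and every $k\ge1$, we have $|\Lambda_j(x,y)|\le c\,w_j(x,y)$
for all $j\ge0$ and $x,y\in\R^d$.
\end{lem}

This lemma and the next two are proved in \S\ref{sec:proofs}.

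\subsection{Cubature formula and tiles}

We take the nodes, weights and tiles of \cite{PX}.
Fix $0<\delta<1/37$ and let
$m_j:=2\lfloor(1+11\delta)(4/\pi)^24^j\rfloor+6$.
All that matters about this number is that
\[
3\cdot4^j\le m_j\le c4^j.
\]
Let $t_1<\dots<t_{m_j}$ be the zeros of $h_{m_j}$, and put
\[
\cX_j:=\{t_1,\dots,t_{m_j}\}^d,\qquad
\lambda_\xi:=\prod_{i=1}^d\Big(\sum_{\nu<m_j}h_\nu(\xi_i)^2\Big)^{-1}>0
\quad(\xi\in\cX_j).
\]
Then $\#\cX_j\le c4^{jd}$.
Gaussian quadrature with $m_j$ nodes for the weight $e^{-t^2}$ is exact up to
degree $2m_j-1$ \cite[\S3.4]{Sz}. Applied in each variable, it gives
\begin{equation}\label{cub}
\int_{\R^d}g_1g_2\,dx=\sum_{\xi\in\cX_j}\lambda_\xi\,g_1(\xi)g_2(\xi),
\qquad g_1,g_2\in V_{2\cdot4^j}.
\end{equation}
Taking $g_1=g$, $g_2=\overline g$ and keeping one term, we get
\begin{equation}\label{oneterm}
\lambda_\xi^{1/2}|g(\xi)|\le\|g\|_2,\qquad g\in V_{2\cdot4^j},\quad\xi\in\cX_j.
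\end{equation}

Cut $[t_1-2^{-j/6},\,t_{m_j}+2^{-j/6}]$ into $m_j$ closed intervals at the midpoints of
consecutive zeros. The \emph{tile} $R_\xi$ is the product of $d$ such intervals
that contains $\xi\in\cX_j$. The tiles of one level have disjoint interiors, and no point
lies in more than $2^d$ of them.

\begin{lem}\label{lem:tiles}
Let $\xi\in\cX_j$.

$(a)$ Each side of $R_\xi$ has length between $c^{-1}2^{-j}$ and $c2^j$.

$(b)$ If $|\xi|_\infty\le2^{j+1}$, then each side of $R_\xi$ has length at most $c2^{-j}$.
\end{lem}

\subsection{Maximal inequalities}

For $\theta>0$ let
\[
\cM_\theta u(x):=\sup_{Q\ni x}\Big(\frac1{|Q|}\int_Q|u|^\theta\Big)^{1/\theta},
\]
where $Q$ runs over axis-parallel cubes.
By the Hardy-Littlewood theorem, $\cM_\theta$ is bounded on $L^p$ for
$\theta<p\le\infty$. By the Fefferman-Stein theorem \cite[Ch.~II]{St},
\begin{equation}\label{FS}
\big\|\,\|\{\cM_\theta u_j\}\|_{\ell^q}\big\|_p\le c\,\big\|\,\|\{u_j\}\|_{\ell^q}\big\|_p,
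\qquad\theta<p<\infty,\quad\theta<q\le\infty.
\end{equation}

\begin{lem}\label{lem:max}
Let $0<\theta<1$ and $2k\theta>d$. If $u\ge0$ is bounded and measurable and
$u\le A\,w_j*u$ on $\R^d$, then
\begin{equation}\label{w<M}
w_j*u\le c\,\cM_\theta u\quad\text{on }\R^d,\qquad c=c(A,k,\theta,d).
\end{equation}
\end{lem}

\begin{cor}\label{cor:max}
For such $\theta$ and $k$, inequality \eqref{w<M} holds with a uniform constant if

$(a)$ $u=|g|$ with $g\in V_{4^j}$, or

$(b)$ $u=\sum_{\xi\in\cX_j}u_\xi\ONE_{R_\xi}$ with $u_\xi\ge0$.
\end{cor}

\begin{proof}
(a) A cutoff equal to $1$ on $[0,1]$ gives $g=\Lambda_j*g$, so
$|g|\le c\,w_j*|g|$ by Lemma~\ref{lem:kernel}.
(b) By Lemma~\ref{lem:tiles}(a), each $x\in R_\xi$ lies in a cube of side
$c^{-1}2^{-j}$ contained in $R_\xi$, and $w_j(x,\cdot)\ge c^{-1}2^{jd}$ on this cube.
So $\ONE_{R_\xi}\le c\,w_j*\ONE_{R_\xi}$, and by linearity $u\le c\,w_j*u$.
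\end{proof}

\subsection{Tempered distributions}\label{sec:dist}

For $f\in\cS'$ and $\phi\in\cS$ we write $\langle f,\phi\rangle:=f(\overline\phi)$,
and $K*f(x):=f(K(x,\cdot))$ when $K(x,\cdot)\in\cS$.
We recall from \cite[Appendix to \S V.3]{RS} that the norms
\[
P_N(\phi):=\Big(\sum_\beta(1+|\beta|)^{2N}|\langle\phi,h_\beta\rangle|^2\Big)^{1/2},
\qquad N=0,1,\dots,
\]
define the topology of $\cS$, and that the coefficients $\langle f,h_\beta\rangle$ of
any $f\in\cS'$ grow at most polynomially and determine $f$.

\section{Needlets and their localization on tiles}\label{sec:needlets}

\subsection{Definition of the needlets}

A \emph{window} is a complex-valued $\ha\in C^\infty(\R)$ that is supported in
$[1/4,4]$ and has no zero in $[1/3,3]$. Windows $\ha$, $\hb$ are \emph{dual} if
\[
\overline{\ha(t)}\,\hb(t)+\overline{\ha(4t)}\,\hb(4t)=1,\qquad1/4\le t\le1.
\]
Every window has a dual, for instance
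$\hb(t)=\ha(t)/\sum_{i\in\mathbb Z}|\ha(4^it)|^2$, $t>0$.

Given windows $\ha$ and $\hb$, put $a_0(\nu):=\ONE_{\{0\}}(\nu)$ and
$a_j(\nu):=\ha(4^{1-j}\nu)$ for $j\ge1$, and define $b_j$ from $\hb$ in the same way.
For $j\ge1$, both $a_j(\nu)$ and $b_j(\nu)$ vanish unless $4^{j-2}<\nu<4^j$.
If the windows are dual, then
\begin{equation}\label{unity}
\sum_{j=0}^\infty\overline{a_j(\nu)}\,b_j(\nu)=1,\qquad\nu=0,1,\dots.
\end{equation}
The kernels and the \emph{needlets} of level $j$ are
\begin{gather*}
\Phi_j:=\sum_\nu a_j(\nu)\cH_\nu,\qquad\Psi_j:=\sum_\nu b_j(\nu)\cH_\nu,\\
\ph_\xi:=\lambda_\xi^{1/2}\Phi_j(\cdot,\xi),\qquad
\psi_\xi:=\lambda_\xi^{1/2}\Psi_j(\cdot,\xi),\qquad\xi\in\cX_j.
\end{gather*}
Let $\cX$ be the disjoint union of the sets $\cX_j$.
The \emph{analysis} and \emph{synthesis} operators are
\[
S_\ph f:=\{\langle f,\ph_\xi\rangle\}_{\xi\in\cX},\qquad
T_\psi s:=\sum_{\xi\in\cX}s_\xi\psi_\xi.
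\]
We call a sequence $s=\{s_\xi\}$ \emph{moderate} if there are $C$ and $L$ such that
$|s_\xi|\le C4^{jL}$ for all $j$ and all $\xi\in\cX_j$.

\begin{prop}\label{prop:rep}
$(a)$ If $s$ is moderate, then the series $T_\psi s$ converges unconditionally in $\cS'$.

$(b)$ If $f\in\cS'$, then $S_\ph f$ is moderate. If moreover $\ha$, $\hb$ are dual, then
$T_\psi S_\ph f=f$.
\end{prop}

\begin{proof}
For $f\in\cS'$ and $\xi\in\cX_j$ we have
\begin{equation}\label{coef}
\langle f,\ph_\xi\rangle=\lambda_\xi^{1/2}g_j(\xi),\qquad
g_j:=\overline\Phi_j*f
=\sum_\beta\overline{a_j(|\beta|)}\langle f,h_\beta\rangle h_\beta\in V_{4^j}.
\end{equation}
By \eqref{oneterm}, $|\langle f,\ph_\xi\rangle|\le\|g_j\|_2$, so $S_\ph f$ is moderate
by \S\ref{sec:dist}.
The same bound, with $\hb$ in place of $\ha$ and $\phi\in\cS$ in place of $f$, gives
$|\langle\psi_\xi,\phi\rangle|\le c_N4^{-jN}P_N(\phi)$.
Therefore $\sum_\xi|s_\xi\langle\psi_\xi,\phi\rangle|\le cC\,P_N(\phi)$ once $N>L+d$,
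which proves (a).

Finally, \eqref{cub} applies to $g_jh_\beta$ whenever $b_j(|\beta|)\ne0$, and so
\begin{align*}
\sum_{\xi\in\cX_j}\langle f,\ph_\xi\rangle\langle\psi_\xi,h_\beta\rangle
&=b_j(|\beta|)\sum_{\xi\in\cX_j}\lambda_\xi\,g_j(\xi)h_\beta(\xi)\\
&=b_j(|\beta|)\,\overline{a_j(|\beta|)}\,\langle f,h_\beta\rangle.
\end{align*}
Summing over $j$ and using \eqref{unity}, we see that $T_\psi S_\ph f$ and $f$ have the same
Hermite coefficients.
\end{proof}

\subsection{Localization on tiles}

Here is the main estimate of the paper.

\begin{thm}\label{thm:key}
For every cutoff and every $k\ge1$,
\begin{equation}\label{key}
\lambda_\xi^{1/2}|\Lambda_j(\xi,y)|\le c\,|R_\xi|^{1/2}w_j(x,y)
\end{equation}
for all $j\ge0$, $\xi\in\cX_j$, $x\in R_\xi$ and $y\in\R^d$.
\end{thm}

\begin{proof}
Put $n:=4^j$. The levels with $n<8k$ contain finitely many nodes in all, and for these
\eqref{key} follows from Lemma~\ref{lem:kernel} and \eqref{submult}.
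So let $n\ge8k$, fix $y$, and set
\[
g(z):=\rho_j(z-y)\Lambda_j(z,y).
\]
Then $g\in V_{5n/4+2k}\subset V_{3n/2}$.
Lemma~\ref{lem:kernel}, with $k+d$ in place of $k$, gives
$|g(z)|\le c2^{jd}(1+n|z-y|^2)^{-d}$, and hence $\|g\|_2\le c2^{jd/2}$.
We claim that
\begin{equation}\label{claim}
\lambda_\xi^{1/2}|g(\xi)|\,\rho_j(x-\xi)\le c\|g\|_2.
\end{equation}

If $|\xi|_\infty\le2\sqrt n$, then $\rho_j(x-\xi)\le c$ by Lemma~\ref{lem:tiles}(b), and
\eqref{claim} follows from \eqref{oneterm}.
Otherwise $\xi_i^2>4n$ for some $i$.
Apply \eqref{oneterm} to $z_i^{n/4}g\in V_{7n/4}$, and then apply \eqref{shift} $n/4$ times,
each time with $M+1\le7n/4$:
\[
(4n)^{n/8}\lambda_\xi^{1/2}|g(\xi)|\le\|z_i^{n/4}g\|_2\le(7n/2)^{n/8}\|g\|_2.
\]
By Lemma~\ref{lem:tiles}(a), $\rho_j(x-\xi)\le cn^{2k}$.
Since $n^{2k}(7/8)^{n/8}$ is bounded, \eqref{claim} holds in this case too.

Now \eqref{submult}, \eqref{claim} and $|R_\xi|\ge c^{-1}2^{-jd}$ give
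\[
\lambda_\xi^{1/2}|\Lambda_j(\xi,y)|\,\rho_j(x-y)
\le2^k\lambda_\xi^{1/2}|g(\xi)|\,\rho_j(x-\xi)
\le c2^{jd/2}\le c2^{jd}|R_\xi|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Pointwise bounds for analysis and synthesis}

To a sequence $s=\{s_\xi\}_{\xi\in\cX}$ we attach the step functions
\[
U_js:=\sum_{\xi\in\cX_j}|s_\xi|\,|R_\xi|^{-1/2}\ONE_{R_\xi},\qquad j\ge0.
\]

\begin{prop}\label{prop:pointwise}
Let $\ha$, $\hb$ be any windows, dual or not, and let $0<\theta<1$.
For all $f\in\cS'$ and all moderate $s$, we have on $\R^d$
\begin{align}
U_j(S_\ph f)&\le c\,\cM_\theta(\overline\Phi_j*f),&&j\ge0,\label{an}\\
|\Phi_i*T_\psi s|&\le c\sum_{j\ge0,\ |j-i|\le1}\cM_\theta(U_js),&&i\ge0.\label{syn}
\end{align}
\end{prop}

\begin{proof}
Fix $k$ with $2k\theta>d$.
Let $g_j$ be as in \eqref{coef}, and take a cutoff equal to $1$ on $[0,1]$, so that
$g_j=\Lambda_j*g_j$. For $\xi\in\cX_j$ and $x\in R_\xi$, estimate \eqref{key} and
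Corollary~\ref{cor:max}(a) give
\begin{align*}
|R_\xi|^{-1/2}|\langle f,\ph_\xi\rangle|
&\le|R_\xi|^{-1/2}\int\lambda_\xi^{1/2}|\Lambda_j(\xi,y)|\,|g_j(y)|\,dy\\
&\le c\,w_j*|g_j|(x)\le c\,\cM_\theta g_j(x).
\end{align*}
This proves \eqref{an}.

By Proposition~\ref{prop:rep}(a), we may apply $\Phi_i$ to $T_\psi s$ term by term.
For $\xi\in\cX_j$,
\[
\Phi_i*\psi_\xi(y)=\lambda_\xi^{1/2}\sum_\nu a_i(\nu)b_j(\nu)\cH_\nu(\xi,y).
\]
The sum vanishes if $|i-j|\ge2$ or if exactly one of $i$, $j$ is zero.
Otherwise it equals $\Lambda_j(\xi,y)$ for one of four fixed cutoffs:
$\ha(4^{1+j-i}t)\hb(4t)$ if $i,j\ge1$, and any cutoff with $a(0)=1$, $a(1)=0$ if $i=j=0$.
Averaging \eqref{key} over $x\in R_\xi$, we obtain
$|\Phi_i*\psi_\xi|\le c|R_\xi|^{-1/2}\,w_j*\ONE_{R_\xi}$. Hence
\[
|\Phi_i*T_\psi s|\le c\sum_{j\ge0,\ |j-i|\le1}w_j*(U_js),
\]
and \eqref{syn} follows from Corollary~\ref{cor:max}(b).
\end{proof}

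\section{Hermite-Triebel-Lizorkin spaces}\label{sec:F}

\subsection{Definition of the spaces}

\begin{defn}\label{def:F}
Let $\alpha\in\R$, $0<p<\infty$, $0<q\le\infty$, and let $\{\Phi_j\}$ come from a window.
The spaces $\Fs$ and $\fs$ consist of those $f\in\cS'$ and those $s=\{s_\xi\}_{\xi\in\cX}$,
respectively, for which
\[
\|f\|_{\Fs}:=\big\|\,\|\{2^{\alpha j}\Phi_j*f\}_{j\ge0}\|_{\ell^q}\big\|_p,\qquad
\|s\|_{\fs}:=\big\|\,\|\{2^{\alpha j}U_js\}_{j\ge0}\|_{\ell^q}\big\|_p
\]
are finite.
\end{defn}

Since tiles of one level overlap only in null sets, these are the quasi-norms of \cite{PX}.

\subsection{Needlet decomposition}

\begin{thm}\label{thm:F}
Let $\alpha\in\R$, $0<p<\infty$ and $0<q\le\infty$.
All windows define the same space $\Fs$, with equivalent quasi-norms.
For any dual windows $\ha$, $\hb$, the maps $S_\ph:\Fs\to\fs$ and $T_\psi:\fs\to\Fs$
are bounded and $T_\psi\circ S_\ph=\mathrm{Id}$.
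A distribution $f\in\cS'$ lies in $\Fs$ exactly when $S_\ph f\in\fs$, and
\[
c^{-1}\|f\|_{\Fs}\le\|\{\langle f,\ph_\xi\rangle\}\|_{\fs}\le c\|f\|_{\Fs}.
\]
\end{thm}

\begin{proof}
Write $\|f\|_{(\he)}$ for the $\Fs$ quasi-norm defined by a window $\he$, and $\|s\|$ for
$\|s\|_{\fs}$; the value $\infty$ is allowed. Keeping a single term in $\|s\|$ gives
\begin{equation}\label{single}
2^{\alpha j}|R_\xi|^{1/p-1/2}|s_\xi|\le\|s\|,\qquad\xi\in\cX_j.
\end{equation}
So, by Lemma~\ref{lem:tiles}(a), every $s$ with $\|s\|<\infty$ is moderate, and $T_\psi s$ is
defined.

Fix $0<\theta<\min\{1,p,q\}$. Multiply \eqref{an} by $2^{\alpha j}$.
Multiply \eqref{syn}, with an arbitrary window $\he$ in place of $\ha$, by $2^{\alpha i}$.
Taking $L^p(\ell^q)$ quasi-norms and using \eqref{FS}, we get
\begin{equation}\label{two}
\|S_\ph f\|\le c\|f\|_{(\overline{\ha})},\qquad\|T_\psi s\|_{(\he)}\le c\|s\|
\end{equation}
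for all $f\in\cS'$ and all moderate $s$.
Since $f=T_\psi S_\ph f$ by Proposition~\ref{prop:rep}, it follows that
\begin{equation}\label{chain}
\|f\|_{(\he)}\le c\|S_\ph f\|\le c\|f\|_{(\overline{\ha})},\qquad f\in\cS'.
\end{equation}
Every window has a dual, and the conjugate of a window is a window.
Thus $\he$ and $\overline{\ha}$ in \eqref{chain} can be any two windows, and all the
quasi-norms $\|\cdot\|_{(\he)}$ are equivalent.
The remaining assertions are now \eqref{two} and \eqref{chain}.
\end{proof}

\section{Hermite-Besov spaces}\label{sec:B}

\subsection{Definition of the spaces}

\begin{defn}\label{def:B}
Let $\alpha\in\R$ and $0<p,q\le\infty$. The spaces $\Bs$ and $\bs$ are defined as in
Definition~\ref{def:F}, with the quasi-norms
\[
\|f\|_{\Bs}:=\big\|\{2^{\alpha j}\|\Phi_j*f\|_p\}_{j\ge0}\big\|_{\ell^q},\qquad
\|s\|_{\bs}:=\big\|\{2^{\alpha j}\|U_js\|_p\}_{j\ge0}\big\|_{\ell^q}.
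\]
\end{defn}

Here $\|U_js\|_p$ is the $\ell^p$ quasi-norm of $\{|R_\xi|^{1/p-1/2}s_\xi\}_{\xi\in\cX_j}$,
so this again agrees with \cite{PX}.

\subsection{Needlet decomposition}

\begin{thm}\label{thm:B}
For $\alpha\in\R$ and $0<p,q\le\infty$, all assertions of Theorem~\ref{thm:F} hold with
$\Bs$, $\bs$ in place of $\Fs$, $\fs$.
\end{thm}

\begin{proof}
Inequality \eqref{single} holds for the $\bs$ quasi-norm as well.
Fix $0<\theta<\min\{1,p\}$ and take $L^p$ quasi-norms in \eqref{an} and \eqref{syn}, using that
$\cM_\theta$ is bounded on $L^p$.
Multiplying by $2^{\alpha j}$ and $2^{\alpha i}$ and taking $\ell^q$ quasi-norms gives
\eqref{two} for the Besov quasi-norms.
The rest of the proof of Theorem~\ref{thm:F} uses only \eqref{two} and
Proposition~\ref{prop:rep}.
\end{proof}

\begin{re}
The formula for $\lambda_\xi$ was never used. Both theorems hold, with the same proof,
for any nodes and positive weights satisfying \eqref{cub} and $\#\cX_j\le c4^{jd}$,
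together with any axis-parallel boxes $R_\xi\ni\xi$ that have disjoint interiors at each level
and obey the bounds of Lemma~\ref{lem:tiles}.
\end{re}

\section{Proofs}\label{sec:proofs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:kernel}]
Put $n:=4^j$. By Fourier inversion,
$e^ta(t)=\int_\R\gamma(\tau)e^{i\tau t}\,d\tau$ with $\gamma\in\cS(\R)$.
With $r=r(\tau):=e^{(-1+i\tau)/n}$, this reads $a(\nu/n)=\int\gamma(\tau)r^\nu\,d\tau$.
The power series \eqref{mehler} converges uniformly on the circle $|r|=e^{-1/n}$.
Denoting its sum by $G_r(x,y)$, we therefore have
\[
\Lambda_j(x,y)=\int_\R\gamma(\tau)\,G_{r(\tau)}(x,y)\,d\tau.
\]
Now $|1-r^2|\ge1-|r|^2\ge1/(2n)$. Also $|1-r|^2\le(1+\tau^2)/n^2$, because
$|1-e^z|\le|z|$ when $\operatorname{Re}z\le0$. Hence
\[
\operatorname{Re}\frac{1+r}{1-r}=\frac{1-|r|^2}{|1-r|^2}\ge\frac{n}{2(1+\tau^2)},
\qquad\operatorname{Re}\frac{1-r}{1+r}>0,
\]
and \eqref{mehler} gives
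\[
|G_r(x,y)|\le cn^{d/2}\exp\Big(-\frac{n|x-y|^2}{8(1+\tau^2)}\Big)
\le c\,(1+\tau^2)^k\,w_j(x,y).
\]
It remains to integrate against $|\gamma(\tau)|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:tiles}]
Put $n:=4^j$, $m:=m_j$, $h:=h_m$ and $Q(t):=2m+1-t^2$, so that $h''+Qh=0$ by \eqref{ode}.
If $h(t_0)=0$, then integration by parts gives
$\int_{t_0}^\infty Qh^2=\int_{t_0}^\infty(h')^2>0$, so $t_0<\sqrt{2m+1}$.
By symmetry all zeros satisfy $|t_0|\le c2^j$, which is the upper bound in (a).

We use Sturm's comparison theorem \cite[\S1.82]{Sz} in the following form, where $A>0$.
On an interval where $Q\le A^2$, the zeros of $h$ are at least $\pi/A$ apart.
A closed interval of length $\pi/A$ on which $Q\ge A^2$ contains a zero of $h$.

Since $Q\le cn$, consecutive zeros are at least $c^{-1}2^{-j}$ apart.
Each side of a tile contains half of such a gap, which gives the lower bound in (a).

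In (b) we may discard finitely many levels, so assume
$2\sqrt n+2\pi/\sqrt n\le\sqrt{5n}$.
Since $m\ge3n$, we have $Q\ge n$ on $[-\sqrt{5n},\sqrt{5n}]$.
So if $t_0$ is a zero with $|t_0|\le2\sqrt n$, each of the two intervals
$t_0\pm[\pi/\sqrt n,\,2\pi/\sqrt n]$ contains another zero.
Thus $t_0$ has a neighbor on each side within distance $2\pi2^{-j}$, and (b) follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:max}]
Fix $x$ and put $I:=w_j*u(x)$. This is finite, since $u$ is bounded and $2k>d$,
and we may assume $I>0$. By the hypothesis and \eqref{submult}, for every $z$,
\[
\frac{u(z)}{\rho_j(x-z)}
\le A\int\frac{2^{jd}u(y)}{\rho_j(x-z)\rho_j(z-y)}\,dy\le2^kAI.
\]
Therefore
\[
I=2^{jd}\int\frac{u(z)}{\rho_j(x-z)}\,dz
\le(2^kAI)^{1-\theta}\,2^{jd}\int\frac{u(z)^\theta}{\rho_j(x-z)^\theta}\,dz.
\]
Split the last integral over the ball $|z-x|\le2^{-j}$ and the shells
$2^{\ell-1-j}<|z-x|\le2^{\ell-j}$, $\ell\ge1$. This gives
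\[
I\le cI^{1-\theta}\sum_{\ell\ge0}2^{\ell(d-2k\theta)}\,\cM_\theta u(x)^\theta
\le cI^{1-\theta}\cM_\theta u(x)^\theta,
\]
and we divide by $I^{1-\theta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD}
H.-Q. Bui, T. A. Bui and X. T. Duong,
Weighted Besov and Triebel-Lizorkin spaces associated with operators and applications,
Forum Math. Sigma 8 (2020), e11; arXiv:1809.02795.

\bibitem{Bui}
T. A. Bui,
A self-dual Dunkl wavelet frame and Besov-Triebel-Lizorkin spaces,
arXiv:2610.27391.

\bibitem{BLL}
T. A. Bui, J. Li and F. K. Ly,
Weighted embeddings for function spaces associated with Hermite expansions,
J. Approx. Theory 264 (2021), 105534.

\bibitem{DOS}
X. T. Duong, E. M. Ouhabaz and A. Sikora,
Plancherel-type estimates and sharp spectral multipliers,
J. Funct. Anal. 196 (2002), 443--485.

\bibitem{Dz}
J. Dziuba\'nski,
Triebel-Lizorkin spaces associated with Laguerre and Hermite expansions,
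Proc. Amer. Math. Soc. 125 (1997), 3547--3554.

\bibitem{Ep1}
J. Epperson,
Triebel-Lizorkin spaces for Hermite expansions,
Studia Math. 114 (1995), 87--103.

\bibitem{Ep2}
J. Epperson,
Hermite and Laguerre wave packet expansions,
Studia Math. 126 (1997), 199--217.

\bibitem{FJ1}
M. Frazier and B. Jawerth,
Decomposition of Besov spaces,
Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{FJ2}
M. Frazier and B. Jawerth,
A discrete transform and decompositions of distribution spaces,
J. Funct. Anal. 93 (1990), 34--170.

\bibitem{KP}
G. Kerkyacharian and P. Petrushev,
Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces,
Trans. Amer. Math. Soc. 367 (2015), 121--189; arXiv:1210.6237.

\bibitem{LL}
E. Levin and D. S. Lubinsky,
Orthogonal Polynomials for Exponential Weights,
Springer, New York, 2001.

\bibitem{LN}
F. K. Ly and V. Naibo,
Pseudo-multipliers and smooth molecules on Hermite Besov and Hermite Triebel-Lizorkin spaces,
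J. Fourier Anal. Appl. 27 (2021); arXiv:2002.00112.

\bibitem{Pe}
J. Peetre,
On spaces of Triebel-Lizorkin type,
Ark. Mat. 13 (1975), 123--130.

\bibitem{PX}
P. Petrushev and Y. Xu,
Decomposition of spaces of distributions induced by Hermite expansions,
J. Fourier Anal. Appl. 14 (2008), 372--414; arXiv:0705.0318.

\bibitem{RS}
M. Reed and B. Simon,
Methods of Modern Mathematical Physics I: Functional Analysis,
revised ed., Academic Press, New York, 1980.

\bibitem{St}
E. M. Stein,
Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals,
Princeton Univ. Press, Princeton, 1993.

\bibitem{ST}
J.-O. Str\"omberg and A. Torchinsky,
Weighted Hardy Spaces,
Lecture Notes in Math. 1381, Springer, Berlin, 1989.

\bibitem{Sz}
G. Szeg\H{o},
Orthogonal Polynomials, 4th ed.,
Amer. Math. Soc., Providence, 1975.

\bibitem{Th}
S. Thangavelu,
Lectures on Hermite and Laguerre Expansions,
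Princeton Univ. Press, Princeton, 1993.

\end{thebibliography}

\end{document}
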